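\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title[Liouville theorem for the mean curvature equation]{The optimal Liouville exponent for the mean curvature equation with a power source under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal exponent in the Liouville theorem for $\dv\big(Du/\sqrt{1+|Du|^2}\big)+u^p=0$ on complete $n$-manifolds with $\Ric\ge0$. It lies strictly between $\frac n{n-2}$ and $\frac{n+2}{n-2}$. The main tools are a differential identity with variable parameters, Young inequality and a sliding argument.
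\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge3$ with $\Ric\ge0$, for instance $\R^n$. We study nonnegative $C^2$ solutions of
\begin{equation}\label{eq}
\dv\Big(\frac{Du}{\sqrt{1+|Du|^2}}\Big)+u^p=0\quad\text{in }M,\qquad p>1.
\end{equation}
The equation says that the mean curvature of the graph of $u$ is the $p$-th power of its height. For $p=1$ it describes a pendent drop \cite{CF}. We ask for which $p$ the only solution is $u\equiv0$.

For the Laplacian, Gidas and Spruck \cite{GS} proved the Liouville theorem on every such manifold when $p<\frac{n+2}{n-2}$, and $\R^n$ carries a positive solution at $p=\frac{n+2}{n-2}$. For the $m$-Laplacian the threshold is again given by the Sobolev exponent; see Serrin and Zou \cite{SZ} for $\R^n$, and He, Sun and Wang \cite{HSW} and the references there for manifolds. For the Lorentzian mean curvature operator in $\R^n$, Ma, Wu, Wu and Yu \cite{MWWY} recently proved the Liouville theorem in the subcritical and critical ranges.

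Equation \eqref{eq} behaves differently. Its radial ground states, that is, the positive radial solutions in $\R^n$ which tend to zero, were studied by Ni and Serrin.

\begin{theorem}[Ni and Serrin \cite{NS1,NS2}]
Equation \eqref{eq} has no radial ground state in $\R^n$ if $1<p\le\frac n{n-2}$, and has infinitely many if $p\ge\frac{n+2}{n-2}$.
\end{theorem}

They asked what happens between these exponents. Cl\'ement, Man\'asevich and Mitidieri \cite{CMM} extended radial nonexistence to a range of exponents above $\frac n{n-2}$. At the other end of the interval there are solutions.

\begin{theorem}[del Pino and Guerra \cite{dPG}]\label{thm:dPG}
If $p<\frac{n+2}{n-2}$ is close enough to $\frac{n+2}{n-2}$, then \eqref{eq} has a radial ground state in $\R^n$.
\end{theorem}

Without symmetry, nonexistence in $\R^n$ is known for $p\le\frac n{n-2}$, even for supersolutions \cite{MP}. Above that exponent the only results we know assume stability, at least outside a compact set; see Xu \cite{Xu}. We find the threshold for \eqref{eq} in the generality of the Gidas--Spruck theorem. No symmetry, decay or stability is assumed, and no bound on $u$ or $Du$.

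\begin{theorem}\label{main}
For each $n\ge3$ there is an exponent $p_*(n)$, given by the shooting problem \eqref{pstar}, with the following properties.
\begin{enumerate}
\item[(i)] If $1<p<p_*(n)$, then on every complete $n$-manifold with $\Ric\ge0$, and in particular on $\R^n$, every nonnegative solution of \eqref{eq} is identically zero.
\item[(ii)] If $p>p_*(n)$, then \eqref{eq} has a smooth positive solution on some complete rotationally symmetric $n$-manifold with nonnegative sectional curvature.
\item[(iii)] We have
\[
\frac n{n-2}+\frac1{4n}\le p_*(n)<\frac{n+2}{n-2},\qquad
\lim_{n\to\infty}n\big(p_*(n)-1\big)=2+\frac2{\sigma_*^2}\in(3,4),
\]
where $\sigma_*$ is the absolute constant of Claim \ref{cl:pend}.
\end{enumerate}
\end{theorem}

For $\frac n{n-2}$ and $\frac{n+2}{n-2}$ the corresponding limits are $2$ and $4$. Thus in large dimensions the theorem excludes solutions in more than half of the Ni--Serrin interval, and in particular for $p\le\frac{n+1}{n-2}$. The same estimates settle the radial question of Ni and Serrin to first order in $1/n$.

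\begin{theorem}\label{radial}
For every $\kappa<4$ there is $n_0$ such that, if $n\ge n_0$ and $1<p\le1+\kappa/n$, then \eqref{eq} has no positive radial solution in the flat space $\R^n$.
\end{theorem}

So in large dimensions curved manifolds carry radial solutions for exponents at which $\R^n$ carries none. This does not happen for the Laplacian. We do not decide the single value $p=p_*(n)$, nor whether the range in (i) can be enlarged for nonradial solutions on flat $\R^n$.

Theorem \ref{main} is obtained from two theorems and a lemma. They involve a condition $(C_q)$ on an ordinary differential equation, which depends only on $n$ and on an exponent $q>1$ and is stated in Section \ref{sec:cond}.

\begin{theorem}\label{thmA}
If $(C_q)$ holds and $1<p<q$, then every nonnegative solution of \eqref{eq} is identically zero.
\end{theorem}

\begin{theorem}\label{thmB}
If $(C_q)$ fails and $p>q$, then \eqref{eq} has a smooth positive solution on some complete rotationally symmetric $n$-manifold with nonnegative sectional curvature.
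\end{theorem}

\begin{lemma}\label{lemC}
The number $p_*(n)=\sup\{q>1:(C_q)\text{ holds}\}$ satisfies Theorem \ref{main}(iii).
\end{lemma}

Our differential identity involves a splitting that resembles one of Ma, Wu and Zhang \cite{MWZ}, also used in \cite{MW}. In the Bochner formula they subtract from the Hessian a fraction $S$ of its trace in the direction of the gradient and a fraction $Q$ in each other direction, where $S+(n-1)Q=1$, instead of taking $S=Q=\frac1n$. Our splitting is of the second fundamental form of the graph. Since \eqref{eq} has no scaling invariance, we let $S$ and $Q$ depend on the height. Where \cite{MWZ} has algebraic conditions, we have an ordinary differential inequality, whose equality case is the radial equation. This is why the result is sharp.

Comparing the gradient of a solution with that of a one-dimensional model at the same height is classical; see \cite{Mo,CGSe} for entire solutions and \cite{Kr,BQ,AX} for manifolds. Our Lemma \ref{lem:touch} is a form of the weak maximum principle under volume growth \cite{PRS}.

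Section \ref{sec:id} contains the identity and Section \ref{sec:cond} the condition $(C_q)$. In Section \ref{sec:young} we use Young inequality to bound $u$ and to obtain a maximum principle for its slope. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec:A} and \ref{sec:B}, and Lemma \ref{lemC} and Theorem \ref{radial} in Section \ref{sec:C}. Four claims on ordinary differential equations are proved in the appendix.

\section{Differential identity}\label{sec:id}

By the strong maximum principle, a nonnegative solution $u\not\equiv0$ is positive, and therefore smooth. Write
\[
f(z)=z^p,\qquad F(z)=\frac{z^{p+1}}{p+1},\qquad c=\frac1{\sqrt{1+|Du|^2}},\qquad s=\sqrt{1-c^2}.
\]
Let $\Sigma\subset M\times\R$ be the graph of $u$, let $\nu$ be its upward unit normal, and let $A=\bar\nabla\nu$ be its shape operator. Then \eqref{eq} reads $\operatorname{tr}A=f(u)$. The operators $\nabla$ and $\Delta$ are those of $\Sigma$, and the volume elements of $M$ and $\Sigma$ satisfy $dV=c\,d\Sigma$. Since the vertical unit field is parallel, the Gauss and Codazzi formulas give
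\begin{equation}\label{basic}
|\nabla u|=s,\quad \Delta u=-cf,\quad \nabla c=A\nabla u,\quad \Delta c=f's^2-c\big(|A|^2+\mathcal R\big),
\end{equation}
where $\mathcal R=c^2\Ric(Du,Du)\ge0$.

For a $C^2$ function $\phi$ put $Z=1-c-\phi(u)$. Then
\begin{equation}\label{id0}
\Delta Z=c\big(|A|^2+\mathcal R\big)+cf\phi'-s^2(\phi''+f').
\end{equation}
At a point with $s>0$ take an orthonormal frame with $e_1=\nabla u/s$. In the notation of \cite{MWZ}, define
\[
G_{11}=A_{11}-Sf,\qquad G_{ij}=A_{ij}-Qf\delta_{ij}\quad(i+j>2),\qquad S+(n-1)Q=1.
\]
Then $G$ is trace free and
\[
|A|^2=|G|^2+2(S-Q)fG_{11}+\big(S^2+(n-1)Q^2\big)f^2.
\]
We choose
\[
Sf=-\phi'(u),\qquad Qf=\frac{f+\phi'(u)}{n-1}.
\]
With this choice $\nabla Z=-s\,Ge_1$, and \eqref{id0} becomes
\begin{equation}\label{id}
\Delta Z=c\big(|G|^2+\mathcal R\big)-\frac{2c(S-Q)f}{s^2}\langle\nabla u,\nabla Z\rangle+\mathbb K(u,c),
\end{equation}
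where
\[
\mathbb K(z,c)=c\,\frac{(f+\phi')(f+n\phi')}{n-1}-(1-c^2)(\phi''+f').
\]

\section{Conditions}\label{sec:cond}

For $q>1$ and a function $\psi(\tau)$ with values in $(0,2)$, set
\[
\beta_q=\frac q{q+1},\qquad K(\psi)=\frac{1-\psi}{\psi(2-\psi)},
\]
\begin{equation}\label{E}
\E_q[\psi]=(1+\psi')\Big[K(\psi)\frac{1+n\psi'}{n-1}-\frac{\beta_q}\tau\Big]-\psi''.
\end{equation}
If $\phi=\psi\circ F$, $\tau=F(z)>0$ and $c=1-\psi(\tau)$, then $f'=\beta_pf^2/\tau$ gives
\begin{equation}\label{KE}
\mathbb K(z,c)=(1-c^2)f^2\,\E_p[\psi](\tau).
\end{equation}
When a function $\psi$ is under discussion we write
\[
w=\psi',\qquad c=\cos\theta=1-\psi,\qquad s=\sin\theta,\qquad\text{so that}\quad(\log s)'=Kw.
\]
Both $K(\psi)$ and $\psi K(\psi)$ are decreasing on $(0,2)$, and $\psi K(\psi)$ is $1$-Lipschitz on $(0,1]$.

We call a $C^2$ function $\psi$ a \emph{barrier at} $\tau_0>0$ if either
\[
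0<\psi(\tau_0)<2\ \text{ and }\ \E_p[\psi](\tau_0)>0,\qquad\text{or}\qquad\psi(\tau_0)=0\ \text{ and }\ \psi'(\tau_0)>-\tfrac1n.
\]

For $a>0$ let $\psi_a$ be the solution of
\[
\E_q[\psi_a]=0,\qquad\psi_a(a)=1,\qquad\psi_a'(a)=0.
\]
Note that $\psi_a''(a)<0$. By \eqref{Rr} below, $\psi_a$ describes a rotational hypersurface of $\R^{n+1}$ with mean curvature $z^q$ whose profile has a vertical inflection point.

\begin{claim}\label{cl:left}
The function $\psi_a$ exists on $(0,a]$, and on $(0,a)$
\begin{equation}\label{left}
0<\psi_a<1,\qquad\frac{n-1}n<1+\psi_a'\le\Big(\frac a\tau\Big)^{\beta_q}.
\end{equation}
The map $(a,\tau)\mapsto\psi_a(\tau)$ extends continuously to $\{0\le\tau\le a\}$, with $\psi_0(0)=1$.
\end{claim}

Let $\mathcal T$ be the set of $a>0$ for which there is $\tau_a>a$ with $\psi_a>0$ on $[a,\tau_a]$ and $\psi_a''(\tau_a)=0$. We always take the first such $\tau_a$.

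\begin{claim}\label{cl:right}
The set $\mathcal T$ is open and nonempty. If $a\in\mathcal T$, then $-\frac1n<\psi_a'<0$ on $(a,\tau_a]$. If $a\notin\mathcal T$, then $\psi_a$ is concave on a bounded interval $[a,T)$, with $\psi_a(T-)=0$ and $\psi_a'(T-)\le-\frac1n$.
\end{claim}

The condition is
\begin{equation}\tag{$C_q$}
\psi_a(0)>0\quad\text{for all }0<a\le\inf\mathcal T,
\end{equation}
and we define
\begin{equation}\label{pstar}
p_*(n)=\sup\{q>1:(C_q)\text{ holds}\}.
\end{equation}
With this definition, parts (i) and (ii) of Theorem \ref{main} follow at once from Theorems \ref{thmA} and \ref{thmB}.

\section{Young inequality and cut-off functions}\label{sec:young}

In this section $u$ is a positive solution. Integrals with no measure displayed are taken over $\Sigma$. A function $\eta$ on $M$ is also regarded as a function on $\Sigma$, and then $|\nabla\eta|\le|D\eta|$. Let $\eta$ be a Lipschitz cut-off function with $0\le\eta\le1$ and $|D\eta|\le1$. Testing \eqref{eq} with $u^k\eta^j$, where $k,j\ge1$, gives
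\begin{equation}\label{test}
k\int u^{k-1}s^2\eta^j\le\int u^{p+k}c\,\eta^j+j\int_{\{\eta>0\}}u^kc\,\eta^{j-1}.
\end{equation}

\begin{lemma}\label{lem:bound}
We have $u\le C(n,p)$ on $M$. For $R\ge1$, the part of $\Sigma$ above a ball of radius $R$ has area at most $C(n,p)R^n$.
\end{lemma}

\begin{proof}
Fix concentric balls $B_1\subset B_2$, and take $\eta=1$ on $B_1$ and $\eta=0$ outside $B_2$. Let $m\ge4np$, let $l$ be large in terms of $m$ and $p$, and put
\[
\Phi=u^m\eta^l,\qquad I_1=\int u^{m+2p}c\,\eta^l,\qquad I_2=\int u^{m+p-1}s^2\eta^l.
\]
By \eqref{basic}, $\Delta c\le pu^{p-1}s^2-\frac1nu^{2p}c$. Multiply this by $(2-c)\Phi$ and integrate. Since
\[
\int(2-c)\Phi\Delta c=\int\Phi|\nabla c|^2-\int(2-c)\langle\nabla\Phi,\nabla c\rangle\ge-\int\frac{|\nabla\Phi|^2}\Phi
\]
and $1\le s^2+c$, we get
\[
\frac1nI_1\le2pI_2+2m^2\int u^{m-2}s^2\eta^l+2l^2\int u^m(s^2+c)\eta^{l-2}.
\]
On the other hand, \eqref{test} gives $(m+p)I_2\le I_1+l\int u^{m+p}c\,\eta^{l-1}$. As $\frac{2p}{m+p}\le\frac1{2n}$, the two inequalities imply
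\[
I_1+I_2\le C\int\big(u^{m-2}\eta^l+u^m\eta^{l-2}\big)s^2+C\int\big(u^m\eta^{l-2}+u^{m+p}\eta^{l-1}\big)c.
\]
For $0\le k<k'$, Young inequality gives
\[
u^k\eta^{l-j}\le\eps u^{k'}\eta^l+C\eta^{l-jk'/(k'-k)}.
\]
Use it with $k'=m+p-1>m$ in the first integral and with $k'=m+2p$ in the second. For some $l_0=l_0(m,p)$ we obtain
\[
I_1+I_2\le C\int s^2\eta^{l-l_0}+C|B_2|.
\]
Estimate the last integral by \eqref{test} with $k=1$, and apply Young inequality again. Together with volume doubling, this yields
\begin{equation}\label{Lk}
\int_{B_1}u^{m+2p}\,dV\le C(n,p,m)|B_1|.
\end{equation}

We now use Moser iteration, with norms taken for the measure $dV/|B_1|$. Since $\Ric\ge0$, Lipschitz functions supported in $\overline{B_1}$ satisfy
\[
\|\varphi\|_{\frac n{n-1}}\le C(n)\big(\|D\varphi\|_1+\|\varphi\|_1\big);
\]
see \cite[Section 3.3]{SC}. Put $v=1+u$ and test \eqref{eq} with $v^k\zeta$, where $k\ge1$ and $\zeta$ is a cut-off function. As $c|Du|^2\ge|Du|-1$,
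\[
\int_M|D(v^k\zeta)|\,dV\le\int_M\big((k+u^p)\zeta+2|D\zeta|\big)v^k\,dV.
\]
By \eqref{Lk}, $\|u^p\|_{L^{2n}(B_1)}\le C$. Hence for $\frac12\le r'<r\le1$,
\[
\|v^k\|_{L^{n/(n-1)}(B_{r'})}\le C\Big(k+\frac1{r-r'}\Big)\|v^k\|_{L^{2n/(2n-1)}(B_r)}.
\]
Iterating with $k=(\frac{2n-1}{2n-2})^i$, $i\ge0$, and using \eqref{Lk}, we get $v\le C(n,p)$ on $B_{1/2}$. The center was arbitrary. The area bound follows from \eqref{test} with $k=j=1$, from $1\le s^2+c$ and from $|B_R|\le CR^n$.
\end{proof}

No bound for $Du$ is available, so we work with the upper envelope of the bounded quantity $1-c$. The set $\overline{u(M)}$ is a compact interval, and it is not a point. For $z$ in this interval put
\[
\omega(z)=\lim_{\delta\to0}\ \sup\{1-c(x):|u(x)-z|<\delta\}\in[0,1].
\]
This function is upper semicontinuous.

\begin{lemma}\label{lem:touch}
Let $\phi\in C^2$, and suppose that $\omega-\phi$ has a local maximum relative to $\overline{u(M)}$ at $z_0$. Put $c_0=1-\omega(z_0)$. If $c_0<1$, then $\mathbb K(z_0,c_0)\le0$. If $c_0=1$, then $f(f+n\phi')\le0$ at $z_0$.
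\end{lemma}

\begin{proof}
Adding a constant and $(z-z_0)^4$ to $\phi$, we may assume that $\phi(z_0)=\omega(z_0)$ and $\omega-\phi\le-(z-z_0)^4$ near $z_0$. For small $\delta>0$ and $\eps=\delta^4/2$, consider the nonempty open set
\[
\mathcal O=\{|u-z_0|<\delta,\ Z>-\eps\}\subset\Sigma.
\]
We have $Z\le0$ in $\mathcal O$ and $Z=-\eps$ on $\partial\mathcal O$. Moreover $(u,c)\to(z_0,c_0)$ uniformly on $\mathcal O$ as $\delta\to0$.

Suppose that the conclusion fails. Use \eqref{id} if $c_0<1$, and use \eqref{id0} with $|A|^2\ge f^2/n$ if $c_0=1$. For small $\delta$ we find $\delta_0,L>0$ such that $\Delta Z+L|\nabla Z|^2\ge\delta_0$ in $\mathcal O$. Let $Y=e^{LZ}-e^{-L\eps}$ in $\mathcal O$ and $Y=0$ elsewhere. Then $Y$ is locally Lipschitz, $0\le Y\le1$, and $\Delta Y\ge\delta_1Y$ in $\mathcal O$ for some $\delta_1>0$.

Take $\eta=1$ on $B_R$, $\eta=0$ outside $B_{2R}$ and $|D\eta|\le1/R$. Multiplying by $Y\eta^{2n}$ and using Young inequality twice, we get
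\[
\delta_1\int Y^2\eta^{2n}\le\frac{n^2}{R^2}\int Y^2\eta^{2n-2}\le\frac{\delta_1}2\int Y^2\eta^{2n}+CR^{-2n}\int_{\{\eta>0\}}Y^2.
\]
By Lemma \ref{lem:bound} the last term is $O(R^{-n})$. Letting $R\to\infty$ gives $Y\equiv0$, a contradiction.
\end{proof}

On the compact interval $I=F(\overline{u(M)})$ define $\Omega=\omega\circ F^{-1}$.

\begin{lemma}\label{lem:slide}
Let $\Psi_\lambda(\tau)$ be continuous in $(\lambda,\tau)$, where $\lambda$ ranges over an interval and $\tau\ge0$. Suppose that $\Psi_\lambda(0)>0$ for all $\lambda$, and that $\Psi_\lambda$ is a barrier at every $\tau>0$ where $0\le\Psi_\lambda(\tau)\le1$. If $\Omega<\Psi_\lambda$ on $I$ for one value of $\lambda$, then this holds for all $\lambda$.
\end{lemma}

\begin{proof}
We first show that $\Omega(0)=0$ if $0\in I$. Suppose that $\omega(0)>0$, and let $\phi(z)=1-(1-z/\delta)^2$. The maximum of $\omega-\phi$ on $[0,\delta]$ is positive, so it is attained at a point $z_0<\delta$ with $\omega(z_0)>0$. There $\phi'\ge0$, and $\phi''+f'<0$ if $\delta$ is small. Thus $\mathbb K(z_0,c_0)>0$, against Lemma \ref{lem:touch}.

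The minimum of $\Psi_\lambda-\Omega$ over $I$ is attained and is continuous in $\lambda$. If it were zero, it would be attained at some $\tau_0>0$ with $\Psi_\lambda(\tau_0)\in[0,1]$. There $\Psi_\lambda$ is a barrier, which contradicts Lemma \ref{lem:touch} and \eqref{KE}. So the minimum stays positive.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

Assume $(C_q)$, and let $u$ be a positive solution with $p<q$. By Claims \ref{cl:left} and \ref{cl:right}, there is $a\in\mathcal T$ such that $\psi_b(\tau)$ has a positive lower bound for $0\le\tau\le b\le a$. For $\psi=\psi_b$ and a small constant $\eps>0$,
\[
\frac{\tau\,\E_p[\psi+\eps]}{1+w}=\beta_q-\beta_p-\tau\big(K(\psi)-K(\psi+\eps)\big)\frac{1+nw}{n-1}.
\]
By \eqref{left}, $0<\tau(1+nw)\le na$ on $(0,b]$. So we can fix $\eps\in(0,1)$ such that $\E_p[\psi_b+\eps]>0$ on $(0,b]$ for every $b\le a$, and also $\E_p[\psi_a+\eps]>0$ on $[a,\tau_a]$.

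Let $\Psi=\psi_a+\eps$ on $[0,\tau_a]$, and continue it by its tangent line for $\tau>\tau_a$. Since $\psi_a''(\tau_a)=0$, we have $\Psi\in C^2(0,\infty)$. Also $\Psi'>-\frac1n$ everywhere, and the line has negative slope. Along the line, while $\Psi>0$, the bracket in \eqref{E} is increasing, and it is positive at $\tau_a$. Hence $\Psi$ is a barrier at every $\tau>0$ where $\Psi\ge0$. We apply Lemma \ref{lem:slide} three times.

\begin{itemize}
\item Take the family $\psi_b(\min\{\tau,b\})+\eps$, $0\le b\le a$. For $b=0$ it is the constant $1+\eps>\Omega$. Therefore $\Omega<\Psi$ on $I\cap[0,a]$.

\item Take the family $\Psi(\max\{\tau-d,a\})$, $d\ge0$. Translation to the right increases $\E_p$, because it decreases $\beta_p/\tau$. For large $d$ the function equals $1+\eps$ on $I$. Therefore $\Omega<\Psi$ on $I\cap[a,\infty)$, and so on all of $I$.

\item Take the family $\Psi_\lambda(\tau)=\lambda\Psi(\tau/\lambda)$, $0<\lambda\le1$. Where $\Psi>0$,
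\[
\lambda\,\E_p[\Psi_\lambda](\lambda\tau)=\E_p[\Psi](\tau)+\big(\lambda K(\lambda\Psi)-K(\Psi)\big)\frac{(1+\Psi')(1+n\Psi')}{n-1}>0,
\]
because $\psi K(\psi)$ is decreasing. The slope at the zero is unchanged. Therefore $\Omega<\Psi_\lambda$ on $I$ for all $\lambda\in(0,1]$.
\end{itemize}

For small $\lambda$ we have $\Psi_\lambda(\max I)<0\le\Omega(\max I)$. This contradiction proves the theorem. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

The inequality opposite to the barrier condition produces a manifold and a solution.

\begin{lemma}\label{lem:model}
Let $\psi\in C^\infty((0,\tau_1])$ satisfy
\[
0<\psi<1,\quad\psi'>-1,\quad\E_p[\psi]<0\quad\text{on }(0,\tau_1],\qquad\psi(0+)=0,\quad\psi'(\tau_1)=-\tfrac1n.
\]
Then the conclusion of Theorem \ref{thmB} holds for the exponent $p$.
\end{lemma}

\begin{proof}
Continue $\psi$ by its tangent line $(T-\tau)/n$ up to its zero $T$. On this line $\E_p=-\frac{n-1}n\beta_p/\tau<0$. The extended function is $C^1$ and piecewise $C^2$. Near $\tau_1$ the inequality $\E_p<0$ holds with a uniform margin and is linear in $\psi''$. So a local mollification makes $\psi$ smooth and keeps the three inequalities on $(0,T)$.

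Define, as functions of $\tau\in(0,T)$,
\[
U=F^{-1}(\tau),\qquad r=\int_\tau^T\frac{c}{s\,f(U)}\,d\tau',\qquad R=\frac{(n-1)s}{(1+w)f(U)}.
\]
Then $dU/dr=-s/c$ and $ds/dr=-wf$. Hence
\begin{equation}\label{radeq}
\frac{ds}{dr}+(n-1)\frac sR=U^p.
\end{equation}
Also $(\log R)'=Kw-\frac{\beta_p}\tau-\frac{w'}{1+w}=\frac{\E_p[\psi]}{1+w}-K\frac{1+w}{n-1}$, which gives
\begin{equation}\label{Rr}
\frac{dR}{dr}=1-\frac{(n-1)\E_p[\psi]}{K(\psi)(1+w)^2}.
\end{equation}
In particular $dR/dr>1$.

Near $T$, the height $U$ is a smooth function of $s^2$, and $R=ns/f(U)$ and $dr=n\,ds/f(U)$. So $U$ and $r/R$ are smooth even functions of $r$ near $r=0$, and $r/R\to1$. For small $\tau$, the function $R$ is bounded below, so $d\theta/dU=wf/s\le(n-1)/R\le C$. As $\theta\to0$ when $U\to0$, we get $\theta\le CU$. Hence $r=\int\cot\theta\,dU\to\infty$ as $\tau\to0$.

Put
\[
\varrho(r)=r\exp\int_0^r\Big(\frac1{R(r')}-\frac1{r'}\Big)dr',\qquad g=dr^2+\varrho(r)^2g_{\mathbb S^{n-1}}.
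\]
This is a smooth complete metric on $\R^n$. We have $\varrho'=\varrho/R>0$, $\varrho'(0)=1$ and $\varrho''=\varrho(1-dR/dr)/R^2\le0$. So the curvatures $-\varrho''/\varrho$ and $(1-\varrho'^2)/\varrho^2$ are nonnegative. Equation \eqref{radeq} is \eqref{eq} for the smooth positive function $U(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $(C_q)$ fails, there is $a\le\inf\mathcal T$ with $\psi_a(0)=0$. As $\mathcal T$ is open, $a\notin\mathcal T$. Let $\psi=\psi_a$, and let $T$ be as in Claim \ref{cl:right}. Take $\lambda<1<\kappa$ close to $1$. There is $\hat\tau_1\in(a,T)$ with $w(\hat\tau_1)=-\frac1{n\kappa}$. On $(0,\hat\tau_1]$ we have $w>-\frac1n$ and $\hat\tau(1+w(\hat\tau))\le T$. Define
\[
\tilde\psi(\tau)=\lambda\psi(\hat\tau),\qquad\hat\tau=\kappa\tau/\lambda\in(0,\hat\tau_1].
\]
All hypotheses of Lemma \ref{lem:model} are clear for $\tilde\psi$, except the sign of $\E_p$. With $\psi$ and $w$ evaluated at $\hat\tau$, put
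\[
P=\hat\tau K(\psi)\frac{1+nw}{n-1}\ge0,\qquad\rho=\frac{1+w}{\kappa^{-1}+w}\in\Big[1,\frac{n-1}{n\kappa^{-1}-1}\Big].
\]
The equation for $\psi$ reads $\hat\tau w'=(1+w)(P-\beta_q)$. Since $0<\lambda K(\lambda\psi)\le K(\psi)+1-\lambda$,
\begin{align*}
\frac{\tau\,\E_p[\tilde\psi]}{1+\tilde\psi'}&=\hat\tau\lambda K(\lambda\psi)\frac{\kappa^{-1}+nw}{n-1}-\beta_p-\rho(P-\beta_q)\\
&\le2(1-\lambda)T+\rho\beta_q-\beta_p.
\end{align*}
As $\beta_q<\beta_p$, this is negative when $\lambda$ and $\kappa$ are close enough to $1$.
\end{proof}

\section{Proof of Lemma \ref{lemC} and Theorem \ref{radial}}\label{sec:C}

The inequality $p_*(n)<\frac{n+2}{n-2}$ follows from Theorems \ref{thm:dPG} and \ref{thmA}.

\subsection{The lower bound in every dimension}
Let $q=\frac{n+\kappa}{n-2}$ with $\kappa=\frac{n-2}{4n}$. We show that $\psi_a(0)>0$ for every $a>0$, so that $(C_q)$ holds. Suppose that $\psi=\psi_a$ has $\psi(0)=0$. Put
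\[
\gamma=\frac1{n-1},\qquad m=(1-\gamma)q=1+(1+\kappa)\gamma\in(1,2),
\]
and let a dot denote $(2+\kappa\gamma)\tau\frac d{d\tau}$. Define
\[
X=\frac{(2+\kappa\gamma)\tau}{s^2},\qquad B=wX,\qquad V=B+X,\qquad J=(1+w)\Big(\frac2{1+c}\Big)^m.
\]
The definitions and the equation give
\[
\frac{\dot s}s=cB,\quad\dot c=-s^2B,\quad\frac{\dot X}X=2+\kappa\gamma-2cB,\quad\frac{\dot w}{1+w}=c\big((1+\gamma)B+\gamma X\big)-m.
\]
Therefore
\begin{equation}\label{V}
\dot V/V=(1-\gamma)(1-cB)+\gamma cX,
\end{equation}
and where $w>0$ we have, with $x=1/w$,
\begin{align}
\dot B/B&=\gamma cB\,x(1+x-\kappa)+(1-\gamma)(1-cB)(1-qx),\label{B}\\
\dot J/J&=\gamma cB(x-\kappa)+m(B-1).\label{J}
\end{align}
We shall prove that on $(0,a)$
\begin{equation}\label{region1}
B\ge1,\qquad J\ge1+1/\kappa.
\end{equation}

Choose $\eps>0$ with $(1-2\eps)\gamma(1-\kappa)\ge2\eps q$, and $\tau_0$ with $c\ge1-\eps$ on $(0,\tau_0]$. On this interval \eqref{B} gives $\dot B/B\ge(1-\gamma)(1-B)$ whenever $1-\eps\le B<1$. So if $B<1$ at one point of $(0,\tau_0]$, then $B\le1-\eps$ for all small $\tau$. In that case \eqref{V} gives $V\le C\tau^\delta$ for some $\delta>0$. As $\dot s/s\le V$, it follows that $s(0+)>0$, a contradiction. Thus $B\ge1$ on $(0,\tau_0]$.

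Note that $x\ge1/(J-1)$. If $J<1+1/\kappa$ at one point of $(0,\tau_0]$, then by \eqref{J} the ratio $\dot J/J$ has a positive lower bound to the left of that point. This gives $J\to0$ as $\tau\to0$, although $J>1$. So \eqref{region1} holds on $(0,\tau_0]$.

Since $2^m\le2m$,
\[
2^m(q+1)\le2q(2+\kappa\gamma)\le\frac{4n+8\kappa}{n-2}<\frac{5n-2}{n-2}=1+\frac1\kappa.
\]
Hence \eqref{region1} implies $w>q$. While $w>q$, \eqref{B} gives $\dot B>0$ wherever $B\le1$, so $B\ge1$ persists. Then \eqref{J} gives $\dot J\ge0$ wherever $J\le1+1/\kappa$. Thus \eqref{region1} holds up to $\tau=a$. This contradicts $w(a)=0$.

\subsection{Large dimensions}
Let $\psi$ have values in $(0,1]$ and $w>-1$. We use the variables
\[
t=\sqrt{2\tau},\qquad\Lambda=\frac{(1+w)t}{\sin\theta},\qquad\mu=(n-1)\frac{q-1}{q+1},
\]
and the function $h(y)=y+1/y$. Direct differentiation gives
\begin{equation}\label{sys}
\theta_t=\Lambda-\frac t{\sin\theta},\qquad\frac{t\Lambda_t}\Lambda=\frac{\Lambda t\cot\theta-\mu}{n-1}-\frac{t^2\,\E_q[\psi]}{1+w}.
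\end{equation}
For large $n$ the function $\Lambda$ changes slowly along a solution. With $\Lambda$ frozen, the first equation describes the orbits of a damped pendulum.

\begin{claim}\label{cl:pend}
For each $\sigma>1$ the equation $\theta_t=h(\sigma)-t/\sin\theta$ has a unique solution $\theta_\sigma$ with $\theta_\sigma(t)/t\to\sigma$ as $t\to0+$, and $\theta_\sigma(t)\le\sigma t$. There is $\sigma_*\in(1,\sqrt2)$ with the following properties. If $\sigma>\sigma_*$, then $\theta_\sigma$ reaches $\frac\pi2$ at some $t\le h(\sigma)$. If $\sigma<\sigma_*$, there is $t_1$ such that $0<\theta_\sigma<\frac\pi2$ on $(0,t_1]$ and $\theta_\sigma'(t_1)<0$.
\end{claim}

The next claim is a form of the radial Pohozaev inequality.

\begin{claim}\label{cl:poh}
Let $q<\frac{n+2}{n-2}$. If $\E_q[\psi]=0$, $\psi>0$, $w>-1$ and $\psi(0+)=0$, then $1+w>\frac{n-1}n\big(1+\frac\psi\tau\big)$ for all small $\tau$.
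\end{claim}

\begin{lemma}\label{lem:small}
Let $1<\sigma_1<\sigma_0$ and $0<\mu_0<1+\sigma_0^{-2}$. There are $\theta_0\in(0,1)$ and $n_0$ with the following property. Let $n\ge n_0$ and $\mu\le\mu_0$, and let $\psi$ solve $\E_q[\psi]=0$, with $0<\psi\le1$, $w>-1$ and $\psi(0+)=0$. Then $y=\theta/t$ satisfies
\begin{equation}\label{small}
\Lambda\ge h(\sigma_0),\qquad y\ge\sigma_1,\qquad\Lambda\ge y/2
\end{equation}
from $t=0$ for as long as $\theta\le\theta_0$. If $\theta$ first equals $\theta_0$ at $t_0$, then
\begin{equation}\label{after}
\Lambda(t)\ge\Lambda(t_0)^{1-\frac2{n-1}}\Big(\frac{\theta_0}{2t}\Big)^{\frac2{n-1}}\qquad\text{for }t\ge t_0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sys},
\[
ty_t=\Lambda-y-\frac\theta{y\sin\theta},\qquad(n-1)\frac{t\Lambda_t}\Lambda=\frac\Lambda y\,\theta\cot\theta-\mu>-2.
\]
For $\eps\in(0,\frac12)$ define $\bar\sigma>\sigma_0$ by $(1-\eps)h(\bar\sigma)=h(\sigma_0)$. Choose $\eps$, $\theta_0$ and $\delta>0$ so small that, for $\theta\le\theta_0$,
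\[
h(\sigma_0)>\sigma_1+\frac\theta{\sigma_1\sin\theta},\qquad(1-\eps)(1+\bar\sigma^{-2})\,\theta\cot\theta\ge\mu_0+\delta.
\]
Consider the three inequalities
\[
\text{(a) }\Lambda\ge h(\sigma_0),\qquad\text{(b) }y\ge\sigma_1,\qquad\text{(c) }\Lambda\ge(1-\eps)h(y).
\]
Let $\theta\le\theta_0$. If (c) holds, and if $\Lambda\le h(\sigma_0)$ or $y\le\sigma_1$, then $y\le\bar\sigma$, and therefore
\begin{equation}\label{up}
t\Lambda_t/\Lambda\ge\delta/(n-1).
\end{equation}

For large $n$ we have $\frac{q-1}{q+1}<\frac2n$, that is, $q<\frac{n+2}{n-2}$. Since $\sin\theta\le\theta\le2\psi/\sin\theta$, Claim \ref{cl:poh} gives $\Lambda\ge\frac{n-1}nh(y)$ for small $t$. So (c) holds for small $t$ when $n\ge1/\eps$. If for every small $t$ one of (a), (b) failed, then \eqref{up} would give $\Lambda\to0$ as $t\to0$, against (c). Hence (a), (b) and (c) hold together at arbitrarily small $t$.

They persist while $\theta\le\theta_0$. At equality in (a) we have \eqref{up}. At equality in (b) we have $y_t>0$. At equality in (c) we have $ty_t\le-\eps y$, and so for large $n$
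\[
t\big(\log h(y)\big)_t\le-\eps\,\frac{\sigma_1^2-1}{\sigma_1^2+1}<-\frac2{n-1}<\frac{t\Lambda_t}\Lambda.
\]
This proves \eqref{small}. Finally $\Lambda t^{2/(n-1)}$ is increasing and $t_0\Lambda(t_0)\ge\theta_0/2$, which gives \eqref{after}.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{lemC}]
Let $\mu_n=(n-1)\frac{p_*-1}{p_*+1}$. Since $p_*(n)\to1$, it remains to show that $\mu_n\to1+\sigma_*^{-2}$.

Fix $0<\mu<1+\sigma_*^{-2}$, and let $q$ be the corresponding exponent. Choose $\sigma_*<\sigma_1<\sigma_0$ with $\mu<1+\sigma_0^{-2}$, and let $n$ be large. Suppose that $\psi_a(0)=0$ for some $a>0$. The angle $\theta$ first reaches $\frac\pi2$ at $t_a=\sqrt{2a}$, and $w(a)=0$ means that $\Lambda(t_a)=t_a$. By Lemma \ref{lem:small}, $\theta(t_0)\ge\sigma_1t_0\ge\theta_{\sigma_1}(t_0)$, and
\[
\Lambda>h(\sigma_1)\quad\text{for }t_0\le t\le\min\{t_a,h(\sigma_1)\}.
\]
The size of $n$ required here does not depend on $a$. By comparison, $\theta\ge\theta_{\sigma_1}$ on this interval. Claim \ref{cl:pend} now gives $t_a\le h(\sigma_1)<\Lambda(t_a)$, a contradiction. So $(C_q)$ holds for large $n$, and $\liminf\mu_n\ge1+\sigma_*^{-2}$.

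Next fix $1<\sigma<\sigma_*$ and $\mu>1+\sigma^{-2}$, and let $q$ be the corresponding exponent. Take $t_1$ from Claim \ref{cl:pend}. The function $k(t)=h(\sigma)t\cot\theta_\sigma(t)$ tends to $1+\sigma^{-2}$ as $t\to0$. So there are $\delta>0$ and a smooth function $\chi$, vanishing near $0$, such that $t\chi'\ge k-\mu+\delta$ on $(0,t_1]$. Put $\Lambda=h(\sigma)e^{\chi/(n-1)}$, and let $\theta$ be the solution of $\theta_t=\Lambda-t/\sin\theta$ which equals $\theta_\sigma$ near $0$.

As $n\to\infty$, $\theta\to\theta_\sigma$ in $C^1(0,t_1]$. For large $n$, the function $\psi=1-\cos\theta$ therefore satisfies $0<\psi<1$, $w>-1$ and, by \eqref{sys}, $\E_q[\psi]<0$. Moreover $w=\theta_t\sin\theta/t$ is positive near $t=0$ and is less than $-\frac1n$ at $t=t_1$. Restricting $\psi$ up to a point where $w=-\frac1n$, we obtain from Lemma \ref{lem:model} a positive solution with exponent $q$. By Theorem \ref{thmA}, $p_*(n)\le q$. Hence $\limsup\mu_n\le1+\sigma_*^{-2}$.
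\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Let $U(r)$ be a positive radial solution in $\R^n$, and put $s=-U'/\sqrt{1+U'^2}$. From $(r^{n-1}s)'=r^{n-1}U^p$ we get $U'<0$ and $1>s\ge rU^p/n$. In particular $U\to0$.

Regard $\psi=1-c$ as a function of $\tau=F(U)$. Then \eqref{radeq} holds with $R=r$, so $\E_p[\psi]=0$ by \eqref{Rr}. Also $1+w=\frac{(n-1)s}{rU^p}\ge\frac12$. Thus $\psi(0+)$ exists, and it is zero because $U$ is bounded. With $t_1=\sqrt{2F(U(0))}$ we have on $(0,t_1)$
\begin{equation}\label{flat}
0<\theta<\frac\pi2,\qquad t\le\frac t{\sin\theta}\le2\Lambda,\qquad\theta(t_1-)=0,\qquad\Lambda(t_1-)=\infty.
\end{equation}
Take $q=p$. Then $\mu\le\kappa/2<2$, so Lemma \ref{lem:small} applies for large $n$, with constants depending only on $\kappa$. As $\theta(t_1-)=0$, \eqref{small} shows that $\theta$ reaches $\theta_0$ at some $t_0<\theta_0$.

Suppose that $\Lambda(t_0)\le4$. Then $t_0\ge\theta_0/8$. By \eqref{sys} and \eqref{flat}, $t(\Lambda^{-2})_t\ge-\frac4{n-1}$. So for large $n$ we have $\Lambda\le5$ for $t_0\le t<\min\{t_1,11\}$. This contradicts either $\Lambda(t_1-)=\infty$ or $t\le2\Lambda$.

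Suppose that $\Lambda(t_0)>4$. By \eqref{after}, for large $n$ we have $\Lambda\ge3$ for $t_0\le t<\min\{t_1,2\}$. There $\theta_t\ge3-\frac\pi2>1$ whenever $\theta=t$, so $\theta\ge t$ on this interval. This contradicts either $\theta(t_1-)=0$ or $\theta<\frac\pi2$.
\end{proof}

\appendix
\section{Proof of claims in Sections \ref{sec:cond} and \ref{sec:C}}

In this appendix $\beta=\beta_q$.

\begin{proof}[Proof of Claim \ref{cl:left}]
Let $(\tau_1,a)$ be the largest interval on which $\psi=\psi_a$ exists and $0<\psi<1$. At a point where $w=-\frac1n$, the equation gives $w'<0$. As $w(a)=0$, it follows that $w>-\frac1n$ on $(\tau_1,a]$. Next,
\[
\Big(\log\big[(1+w)\tau^\beta s^{-\frac n{n-1}}\big]\Big)'=\frac K{n-1}\ge0,
\]
and so
\[
\frac{n-1}n<1+w\le\Big(\frac a\tau\Big)^\beta s^{\frac n{n-1}}.
\]
Suppose that $\tau_1>0$. Then $w$ is bounded and $s$ is bounded away from zero, so $\psi(\tau_1)=1$. Consider
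\[
E=\int_0^w\frac{x\,dx}{(1+x)(1+nx)}-\frac{\log s}{n-1}\ge0,\qquad E'=-\frac{\beta w}{\tau(1+nw)}\ge-\frac{\beta w}\tau.
\]
Since $E(a)=0$, integration by parts gives the contradiction
\[
0\ge-\beta\int_{\tau_1}^a\frac w\tau\,d\tau=\beta\int_{\tau_1}^a\frac{1-\psi}{\tau^2}\,d\tau>0.
\]
So $\tau_1=0$ and \eqref{left} holds. The bound $|w|\le(a/\tau)^\beta$ is integrable on $(0,a)$, with integral $(q+1)a$. Together with continuous dependence for $\tau>0$, this gives the last assertion.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:right}]
By uniqueness, $w$ never equals $-1$. Let $a\in\mathcal T$. Then $w$ decreases on $[a,\tau_a]$, and $K(1+nw)=(n-1)\beta/\tau>0$ at $\tau_a$. So $-\frac1n<w<0$ on $(a,\tau_a]$. Also, at $\tau_a$,
\[
\psi_a'''=(1+w)\Big[K'(\psi_a)\,w\,\frac{1+nw}{n-1}+\frac\beta{\tau^2}\Big]>0.
\]
The zero of $\psi_a''$ is therefore simple, and $\mathcal T$ is open.

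Let $a\notin\mathcal T$. To the right of $a$, the function $\psi_a$ is strictly concave while it is positive, and $-1<w<0$. So it reaches $0$ at a finite $T$. If $w(T-)>-\frac1n$, then $\psi_a''\to+\infty$ at $T$, which is impossible. While $w\ge-\frac1n$ we have $w'\ge-1/a$, and hence $w^2\le2(1-\psi_a)/a$. Thus $a\le2n^2$, and so $\mathcal T\supset(2n^2,\infty)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:pend}]
With $y=\theta/t$ the equation is
\[
ty_t=h(\sigma)-y-\frac t{\sin(ty)}.
\]
In the time $\log t$, the point $(t,y)=(0,\sigma)$ is a saddle with eigenvalues $1$ and $\sigma^{-2}-1$. Its unstable manifold gives $\theta_\sigma$, which is therefore unique and continuous in $\sigma$. Since $y_t<0$ where $y\ge\sigma$, we have $\theta_\sigma\le\sigma t$. We follow $\theta_\sigma$ until it reaches $0$ or $\frac\pi2$. By comparison it increases with $\sigma$. Let $\sigma_*$ be the infimum of those $\sigma>1$ for which it reaches $\frac\pi2$.

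At the first point where $\theta_\sigma=\frac\pi2$ we have $\theta_\sigma'\ge0$, so $t\le h(\sigma)$. If there is no such point, then $\theta_\sigma'$ becomes negative at some $t_1\le h(\sigma)$ while $\theta_\sigma>0$. It remains to locate $\sigma_*$.

If $\theta_\sigma$ reaches $\frac\pi2$, then
\[
\frac\pi2\le\int_0^{h(\sigma)}\Big(h(\sigma)-\frac t{\sin\min\{\sigma t,\pi/2\}}\Big)_+dt.
\]
The integral is continuous in $\sigma$. Since $t/\sin t\ge1+t^2/6$, at $\sigma=1$ it is at most
\[
\frac\pi2-\frac1{18}\Big(\frac\pi2\Big)^3+\frac12\Big(2-\frac\pi2\Big)^2<\frac\pi2-0.1.
\]
So $\sigma_*>1$.

Let $\vartheta=2\arctan(t/\sqrt2)$ on $(0,\sqrt2]$. Then $\vartheta_t\in[1/\sqrt2,\sqrt2]$ and $t/\sin\vartheta=1/\vartheta_t$. So $\vartheta_t\le h(\sqrt2)-t/\sin\vartheta$. Hence $\theta_\sigma\ge\vartheta$ for $\sigma>\sqrt2$, and by continuity for $\sigma=\sqrt2$. Thus $\theta_{\sqrt2}$ reaches $\frac\pi2$ at some $t\le\sqrt2<h(\sqrt2)$, where its derivative is positive. The same is then true for slightly smaller $\sigma$, and $\sigma_*<\sqrt2$.
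\end{proof}

\begin{proof}[Proof of Claim \ref{cl:poh}]
Put $x=\frac\tau{\tau+\psi}$, $\xi=(1+w)x$ and $\delta=\frac1{q+1}-\frac{n-2}{2n}>0$. Then
\[
\frac{\tau x'}x=1-\xi,\qquad\frac{\tau\xi'}\xi=1-\beta-\xi+\psi K(\psi)\,\frac{\frac n{n-1}\xi-x}{1-x},
\]
and $\psi K(\psi)\to\frac12$ as $\tau\to0$. Where $\xi=\frac{n-1}n$ we have $\tau\xi'/\xi=\delta+o(1)>0$. So if $\xi\le\frac{n-1}n$ at one sufficiently small $\tau$, then this holds at all smaller $\tau$. In that case $x\to0$ as $\tau\to0$, and
\[
\frac{\tau\xi'}\xi=1-\beta-\frac{n-2}{2(n-1)}\,\xi+o(1)\ge\delta+o(1).
\]
Hence $\xi\le C\tau^{\delta/2}$. Since $\xi=\tau\big(\log(\tau+\psi)\big)'$, this gives $\psi(0+)>0$, a contradiction.
\end{proof}

\end{document}
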